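\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lev}{\mathtt{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Omb}{\Omega^\alpha_{m,b}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Global branches of V-states for the gSQG equation in the disc]{Global branches of V-states and their singular limits for the generalized surface quasi-geostrophic equation in the disc}
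\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rotating patches of the generalized SQG equation in the unit disc, with the spectral Dirichlet Laplacian. For every $\alpha\in(0,2)$, every radius $b\in(0,1)$ and every symmetry $m\geqslant1$, a curve of $m$-fold V-states with real-analytic boundary bifurcates from the radial patch of radius $b$. We continue this curve globally and prove that each of its limits at infinity is a non-radial V-state whose boundary is not of class $C^1$. For $\alpha<1$ the singular points of the limit are exactly the stagnation points on its boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the generalized surface quasi-geostrophic (gSQG) equation in the unit disc $\DD$,
\begin{equation}\label{gSQG}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=-\nabla^\perp(-\Delta)^{-1+\frac\alpha2}\omega,\qquad \alpha\in(0,2),
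\end{equation}
where the fractional power is that of the Dirichlet Laplacian. The value $\alpha=1$ gives the SQG equation \cite{CMT}, and the limit $\alpha=0$ gives the Euler equation. Our subject is the V-states of \eqref{gSQG}, that is, the patch solutions of the form $\mathbf 1_{e^{i\Omega t}D}$.

For the Euler equation, V-states close to a circular patch were constructed in \cite{Bu,HMV} in the plane and in \cite{DHHM} in the disc. For the gSQG equation in the plane they are due to Hassainia and Hmidi \cite{HH} when $\alpha<1$, and to Castro, C\'ordoba and G\'omez-Serrano \cite{CCG,CCGb} when $\alpha\geqslant1$, with analyticity of the boundary in \cite{CCGb}. The equation \eqref{gSQG} was first treated by Hmidi, Xue and Xue \cite{HXX}. For $\alpha\in(0,1)$ they obtained local curves of $m$-fold V-states of class $C^{2-\alpha}$ near $b\DD$, provided that $b$ is small, $\alpha$ is small or $m$ is large, and they left the case $\alpha=1$ open. They returned to the disc and to the monotonicity of its spectrum in \cite{HXXb}, within a general local theory which covers $\alpha<1$.

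Far from the circle, the closest results concern the Euler equation in the plane. Hassainia, Masmoudi and Wheeler \cite{HMW} built global curves along which the minimum on the boundary of the relative angular velocity tends to zero, and they conjectured that these curves end at V-states with right angles. Huang, Tong and Zheng \cite{HTZ} have constructed V-states with right angles for $m\geqslant12$ by a fixed point method, which does not place them on a branch. We are not aware of a global continuation of these branches for any $\alpha>0$, in the disc or in the plane.

The aim of this paper is to cover the whole range of parameters and to follow each branch up to a singular V-state. Let $K$ be the kernel of $(-\Delta)^{-1+\alpha/2}$, and set
\[
\psi_D(x)=\int_DK(x,y)\,\dd y,\qquad H_\xi(x,y)=\xi(x)\cdot\nabla_xK(x,y)+\xi(y)\cdot\nabla_yK(x,y).
\]
Write $x=\rho e^{i\varphi}$. An open set $D\subset\DD$ is a \emph{V-state} with angular velocity $\Omega$ if the relative stream function $\Psi=\psi_D+\frac\Omega2|x|^2$ is constant on $\partial D$ and
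\begin{equation}\label{weak}
\Omega\int_D\partial_\varphi\phi\,\dd x=\frac12\iint_{D\times D}H_{\nabla^\perp\phi}\,\dd x\,\dd y\qquad\text{for all }\phi\in C_c^\infty(\DD).
\end{equation}
The identity \eqref{weak} is the symmetrized weak form of \eqref{gSQG} for $\mathbf 1_{e^{i\Omega t}D}$. It follows from the first condition when $\partial D$ is smooth. A point of $\partial D$ is \emph{regular} if near it $D$ agrees almost everywhere with the subgraph of a $C^1$ function in some orthonormal coordinates, and \emph{singular} otherwise.

Let $\cG_m$ be the group generated by $x\mapsto\bar x$ and $x\mapsto e^{2\pi i/m}x$, and let $\Sigma=\{0<\rho<1,\ 0<\varphi<\pi/m\}$. With the modified Bessel functions $\bI_n,\bK_n$ and $\kappa_\alpha=\frac2\pi\sin\frac{\pi\alpha}2$, put
\begin{equation}\label{Omega}
\Omb=\kappa_\alpha\int_0^\infty\mu^{\alpha-1}\Big[(\bI_1\bK_1-\bI_m\bK_m)(b\mu)+\bI_1^2(b\mu)\frac{\bK_0(\mu)}{\bI_0(\mu)}+\bI_m^2(b\mu)\frac{\bK_m(\mu)}{\bI_m(\mu)}\Big]\dd\mu .
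\end{equation}
For $\alpha<1$ these are the angular velocities of \cite{HXX}, in the integral form obtained there.

\begin{theorem}\label{main}
Let $\alpha\in(0,2)$, $b\in(0,1)$ and $m\geqslant1$. There is a map $s\in[0,\infty)\mapsto(\Omega(s),z_s)$, continuous with values in $\RR\times C^k(\TT)$ for every $k$, such that $z_s$ is a real-analytic Jordan curve in $\DD$ bounding a $\cG_m$-invariant V-state $D_s$ of area $\pi b^2$ and angular velocity $\Omega(s)$. It has the following properties.
\begin{enumerate}[\rm(i)]
\item $D_0=b\DD$ and $\Omega(0)=\Omb$. For small $s$, $\partial D_s$ is a polar graph $\rho=\sqrt{b^2+2r_s(\varphi)}$ with $r_s=s\cos(m\varphi)+O(s^2)$.
\item For every $s>0$, $z_s$ maps $(0,\pi/m)$ into $\Sigma$ and $\partial_\theta|z_s|<0$ on this interval.
\item $\sup_s|\Omega(s)|<\infty$.
\item Every sequence $s_n\to\infty$ has a subsequence along which $\Omega(s_n)\to\Omega_*$ and $|D_{s_n}\triangle D_*|\to0$, where $D_*$ is a non-radial V-state with angular velocity $\Omega_*$. Every connected component of $\partial D_*$ contains a singular point.
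\item If $\alpha<1$, the relative stream function $\Psi_*$ of $D_*$ belongs to $C^1(\overline\DD)$, and the singular points of $\partial D_*$ are exactly the zeros of $\nabla\Psi_*$ on $\partial D_*$. They lie on the symmetry axes or on $\partial\DD$. Moreover $\min_{\partial D_s}|\nabla\Psi_s|\to0$ as $s\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
We claim no novelty for local existence when $\alpha<1$. The additions to \cite{HXX,HXXb} are the range $\alpha\in[1,2)$, the analyticity of the boundary, and (ii)--(v). By (iv), singular $m$-fold V-states of any area in $(0,\pi)$ exist for all $\alpha$ and $m$. It also follows that the sum of the maximal curvature and the chord-arc constant of $\partial D_s$ tends to infinity.
\end{remark}

\begin{remark}
We do not determine the type of the singularity (corner, cusp, self-contact), nor whether $D_*$ is independent of the subsequence. For $\alpha\geqslant1$ we do not locate the singular points.
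\end{remark}

The proof rests on three ingredients. First, we parametrize the boundary with constant speed, so that the branch does not stop if the patch ceases to be star-shaped. We work in a Besov algebra whose norm is built from the singular kernel, which absorbs the logarithmic loss at $\alpha=1$. Second, the Green function of the sector $\Sigma$ is positive. This preserves the property (ii) along the branch, a strategy taken from \cite{HMW}. It also gives a local perimeter bound, in the spirit of the bound for stable sets in \cite{CSV}. Third, we prove that the branch cannot approach a $C^1$ domain without converging smoothly. For $\alpha<1$ this comes from a barrier. For $\alpha\geqslant1$ we combine a sliding argument, as in Caffarelli's work on flat free boundaries \cite{Ca}, with the nonlinear maximum principle of Constantin and Vicol \cite{CV}, used much as in \cite{CGSV}.

Section \ref{s:tools} collects the tools and Section \ref{s:eq} derives the boundary equation. Sections \ref{s:reg} and \ref{s:spec} contain the regularity of the functional and the local bifurcation. Section \ref{s:nodal} gives the a priori estimates, Section \ref{s:lim} studies limits of solutions, and Section \ref{s:glob} concludes the proof.

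\smallskip
\noindent\textbf{Notation.} We identify $\RR^2$ with $\mathbb C$, so that $x\cdot y=\re(x\bar y)$. On $\TT=\RR/2\pi\mathbb Z$ we write $\delta_tf=f-f(\cdot-t)$, and $\langle f\rangle$ is the mean of $f$. Integrals in $t$ without limits are over $(-\pi,\pi)$. The outer unit normal is $\nu$. The positive constants $c,C$ may vary. The parameters $\alpha,b,m$ are fixed throughout.

\section{Tools}\label{s:tools}

\subsection{Spectral fractional Laplacian and Green function}
Let $G_\mu$ be the Dirichlet Green function of $-\Delta+\mu^2$ in $\DD$. Since $\lambda^{\alpha/2-1}=\kappa_\alpha\int_0^\infty\mu^{\alpha-1}(\lambda+\mu^2)^{-1}\dd\mu$, we have
\begin{equation}\label{sub}
K=\kappa_\alpha\int_0^\infty\mu^{\alpha-1}G_\mu\,\dd\mu,\qquad G_\mu(x,y)=\tfrac1{2\pi}\bK_0(\mu|x-y|)-h_\mu(x,y).
\end{equation}
In particular $K$ is symmetric and invariant under rotations and reflections. Set
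\[
K^\Sigma(x,y)=\sum_{g\in\cG_m}\det(g)\,K(x,gy).
\]
The \emph{flat part} of $\partial\Sigma$ consists of its two open radii, together with the origin if $m=1$. The splitting in the next lemma, with a smooth remainder, is in \cite{HXX}.

\begin{lemma}\label{kernel}
\begin{enumerate}[\rm(i)]
\item We have $0<K(x,y)=K_0(x-y)+K_1(x,y)\leqslant K_0(x-y)$, where $K_0(x)=c_\alpha|x|^{-\alpha}$ with $c_\alpha>0$, and $K_1$ is real-analytic in $\DD\times\DD$. If $x$ stays in a compact subset of $\DD$, then $K_1$ and $\nabla_xK_1$ are bounded uniformly in $y\in\DD$.
\item $K^\Sigma$ has a positive lower bound on each compact subset of $\Sigma\times\Sigma$. If $y\in\Sigma$ and $x\in\Sigma$ tends to a point of the flat part, then $\liminf K^\Sigma(x,y)/\operatorname{dist}(x,\partial\Sigma)>0$.
\item For measurable $D,D'\subset\DD$, $\psi_D$ is continuous on $\overline\DD$, vanishes on $\partial\DD$, and $\|\psi_D-\psi_{D'}\|_\infty\leqslant C|D\triangle D'|^{1-\alpha/2}$. If $0<\beta<1-\alpha$, then $\psi_D$ is bounded in $C^{1,\beta}(\overline\DD)$ uniformly in $D$. Finally, $-\Delta\psi_D\geqslant c(1-|x|)^{-\alpha}$ in any open set where $\mathbf 1_D=1$ almost everywhere.
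\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first term of $G_\mu$ integrates to $K_0$. The function $h_\mu$ is symmetric and solves $\Delta h_\mu=\mu^2h_\mu$ in each variable. By the maximum principle, $0<h_\mu(x,y)\leqslant\frac1{2\pi}\bK_0(\mu(1-|x|))$. Hence the integrals
\[
\int_0^\infty\mu^{\alpha-1}h_\mu(x,y)\cos(\sqrt2\mu t)\,\dd\mu,\qquad\int_0^\infty\mu^{\alpha-1}h_\mu(x,y)\cos(\mu t)\,\dd\mu
\]
converge and are bounded, locally uniformly in $x$ and uniformly in $(y,t)$. The first is harmonic in $(x,y,t)$ and the second in $(x,t)$. Both equal $-K_1/\kappa_\alpha$ at $t=0$, which gives (i).

(ii) The function $\sum_g\det(g)G_\mu(x,gy)$ is the Dirichlet Green function of $-\Delta+\mu^2$ in $\Sigma$. It is positive, and it has a nonzero normal derivative on the flat part by Hopf's lemma. Integrate in $\mu$ and use Fatou's lemma. The lower bound follows because $K^\Sigma$ is continuous off the diagonal and tends to $+\infty$ on it.

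(iii) Let $\psi^\mu=\int_DG_\mu(\cdot,y)\dd y$. Then $0\leqslant\psi^\mu\leqslant\min(1,\mu^{-2})$ and $|\Delta\psi^\mu|\leqslant1$. With (i), this proves the first sentence. By $W^{2,p}$ estimates, $\psi^\mu$ is bounded in $C^{1,\beta'}(\overline\DD)$ for every $\beta'<1$. Interpolation gives $\|\psi^\mu\|_{C^{1,\beta}}\leqslant C_\eps(1+\mu)^{\beta-1+\eps}$ for every $\eps>0$, which is integrable against $\mu^{\alpha-1}$ when $\beta+\eps<1-\alpha$. Finally, where $\mathbf 1_D=1$,
\[
-\Delta\psi^\mu=1-\mu^2\psi^\mu\geqslant1-\mu^2\int_\DD G_\mu\,\dd y=\frac{\bI_0(\mu|x|)}{\bI_0(\mu)}\geqslant e^{-\mu(1-|x|)},
\]
because $\bI_0'\leqslant\bI_0$. It remains to integrate in $\mu$.
\end{proof}

Let $\xi\in C_c^\infty(\DD;\RR^2)$ and let $\Phi_t$ be its flow. By (i), $|H_\xi(x,y)|\leqslant C_\xi|x-y|^{-\alpha}$ on $\DD\times\DD$. Since $\frac{\dd}{\dd t}K(\Phi_tx,\Phi_ty)=H_\xi(\Phi_tx,\Phi_ty)$, a change of variables gives
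\begin{equation}\label{flow}
|\psi_{\Phi_tD}(\Phi_tx)-\psi_D(x)|\leqslant C_\xi|t|\qquad\text{for all }D\subset\DD,\ x\in\DD,\ |t|\leqslant1.
\end{equation}

\subsection{Singular integrals on the torus}
If $\alpha<1$, fix $0<\gamma<\beta<1-\alpha$. If $\alpha\geqslant1$, fix $0<\gamma<2-\alpha$. Let $E=B^\gamma_{\infty,1}(\TT)$, with norm $\sum_{j\geqslant0}2^{j\gamma}\|\Delta_jf\|_\infty$, where $\Delta_j$ are the Littlewood--Paley blocks. This is a Banach algebra on which translations act continuously. An equivalent norm is $\|f\|_\infty+\int\|\delta_tf\|_\infty|t|^{-1-\gamma}\dd t$, so that $\|g\circ f\|_E\leqslant C\|g\|_{C^1}(1+\|f\|_E)$. By Cauchy's estimates, composition with a real-analytic function is therefore a real-analytic operation in $E$ and in $C([-\pi,\pi];E)$.

Let $E_1$ be the Banach algebra with norm
\[
\|f\|_{E_1}=\|f\|_E+\int\|\delta_tf\|_E\,|t|^{-\alpha}\dd t,\qquad\text{and set}\qquad\Lambda f=\int\delta_tf\,|t|^{-\alpha}\dd t .
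\]
Translations act continuously on $E_1$, so trigonometric polynomials are dense in it. For $\alpha<1$ we have $E_1=E$, and $C^\beta$ is compactly embedded in $E_1$. For $\alpha\geqslant1$ we use the following variant of the lower bound in \cite{CV}.

\begin{lemma}\label{lower}
Let $\alpha\geqslant1$, $r\leqslant\pi$, and let $g\in C(\TT)$ attain its maximum $M>0$ at $\theta_0$. Assume that $|\int_Ig|\leqslant\lambda$ for all intervals of length at most $r$, where $0<4\lambda\leqslant Mr$. Then
\[
\int_{|t|\leqslant r}\delta_tg(\theta_0)|t|^{-\alpha}\dd t\geqslant\frac M{16}\int_{2\lambda/M}^rt^{-\alpha}\dd t .
\]
\end{lemma}

\begin{proof}
The integrand is nonnegative. If $2\lambda/M\leqslant\tau\leqslant r/2$, then $\int_\tau^{2\tau}\delta_tg(\theta_0)\dd t\geqslant M\tau-\lambda\geqslant M\tau/2$. So the interval $[\tau,2\tau]$ contributes at least $M\tau^{1-\alpha}/8$. Sum over $\tau=2^{k+1}\lambda/M\leqslant r/2$, $k\geqslant0$.
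\end{proof}

\begin{lemma}\label{spaces}
Let $\alpha\geqslant1$. Then $1+\Lambda:E_1\to E$ is an isomorphism, $E_1\subset C^{\gamma+\alpha-1}$, and the embeddings $C^1\subset E_1\subset E$ are compact.
\end{lemma}

\begin{proof}
Let $w_j=2^{j(\alpha-1)}$ if $\alpha>1$, and $w_j=1+j$ if $\alpha=1$. Bernstein's inequality gives $\|\delta_t\Delta_jf\|_\infty\leqslant C\min(1,2^j|t|)\|\Delta_jf\|_\infty$. For real $f$, Lemma \ref{lower} applies to $\pm\Delta_jf$ for large $j$, with $M=\|\Delta_jf\|_\infty$, $\lambda=C2^{-j}M$ and $r=\pi$. It gives $\|(1+\Lambda)\Delta_jf\|_\infty\geqslant cw_j\|\Delta_jf\|_\infty$. For the remaining $j$ this is clear at a maximum point. Thus
\[
\|f\|_{E_1}\leqslant C\sum_j2^{j\gamma}w_j\|\Delta_jf\|_\infty\leqslant C\|(1+\Lambda)f\|_E\leqslant C\|f\|_{E_1}.
\]
The range of $1+\Lambda$ is closed and contains the trigonometric polynomials, so it is $E$. The embeddings are read from the equivalent dyadic norm.
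\end{proof}

\section{Boundary equation of rotating patches}\label{s:eq}

Let $X=\{z\in C^1(\TT;\mathbb C):z'\in E_1\}$. Suppose that $z\in X$ is a positively oriented embedding of $\TT$ in $\DD$, and let $D$ be the domain it bounds. Then $\nu\,\dd\sigma=-iz'\dd\theta$. Put
\[
\psi_1=\int_DK_1(\cdot,y)\dd y,\qquad W=\nabla\psi_1(z)+\Omega z .
\]

We first compute with $K_0$ replaced by the smooth kernel $c_\alpha(\eps^2+|x|^2)^{-\alpha/2}$. The divergence theorem gives
\begin{equation}\label{grad}
\nabla\Psi(z)=i\int K_0(\delta_tz)\,z'(\cdot-t)\,\dd t+W,
\end{equation}
and therefore
\begin{equation}\label{F1}
F_1(\Omega,z):=\partial_\theta[\Psi(z)]=\int K_0(\delta_tz)\im\big(\overline{z'}\,\delta_tz'\big)\dd t+W\cdot z' .
\end{equation}
Now let a smooth curve $z$ move with smooth velocity $h$, with $\Omega$ fixed, and put $w=h\cdot(-iz')$. The rate of change of $\Psi(z)$ is $\nabla\Psi(z)\cdot h+\int_\TT K(z(\cdot),z(\eta))w(\eta)\dd\eta$. Splitting $h$ into its tangential and normal parts, we find that it equals
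\begin{equation}\label{var}
\frac{h\cdot z'}{|z'|^2}\,F_1(\Omega,z)-\cJ w,
\end{equation}
where
\begin{equation}\label{J}
\begin{split}
\cJ w&=\int K_0(\delta_tz)\,\delta_tw\,\dd t-\int_\TT K_1(z(\cdot),z(\eta))w(\eta)\dd\eta+Vw,\\
V&=|z'|^{-2}\Big(W\cdot iz'-\int K_0(\delta_tz)\,z'\cdot\delta_tz'\,\dd t\Big).
\end{split}
\end{equation}
Finally, if $\xi=\nabla^\perp\phi$, then
\[
\int_{\partial D}\Psi\,\xi\cdot\nu\,\dd\sigma=\frac12\iint_{D\times D}H_\xi-\Omega\int_D\partial_\varphi\phi .
\]

Except in \eqref{grad}, all the integrands are dominated by integrable functions, uniformly in $\eps$. Hence these formulas hold for the true kernel. In particular $D$ is a V-state if and only if $F_1=0$. When $\alpha<1$, \eqref{grad} holds as well, and we set
\begin{equation}\label{a}
a=\frac{\nabla\Psi(z)\cdot iz'}{|z'|^2},\qquad\text{so that}\qquad\cJ w=aw-\int_\TT K(z(\cdot),z(\eta))w(\eta)\dd\eta .
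\end{equation}
In that case $F_1=0$ means that $\nabla\Psi(z)=a\,iz'$.

Let $\cO\subset\RR\times X$ be the open set of pairs $(\Omega,z)$ such that $z$ is a positively oriented embedding in $\DD$ and, if $\alpha<1$, $a>0$. We solve $F=(F_1,F_2)=0$ in $\cO$, where
\[
F_2(z)=\tfrac12\big(|z'|^2-\langle|z'|^2\rangle\big)+|D|-\pi b^2,\qquad|D|=\tfrac12\int_\TT\im(\bar zz').
\]
Thus $F_2=0$ means that $|z'|$ is constant and $|D|=\pi b^2$. Set
\[
X_m=\big\{z\in X:\ z(-\theta)=\overline{z(\theta)},\ z(\theta+\tfrac{2\pi}m)=e^{2\pi i/m}z(\theta)\big\}.
\]
Let $Y_m\subset E\times E_1$ be the space of real, $\frac{2\pi}m$-periodic pairs $(f_1,f_2)$ with $f_1$ odd and $f_2$ even. By the symmetries of $K$, the components of $F(\Omega,z)$ have these parities and this period when $z\in X_m$.

\section{Linearization and regularity of the functional $F$}\label{s:reg}

\begin{proposition}\label{fred}
The map $F:\cO\to E\times E_1$ is real-analytic. At each zero of $F$, the operator $D_zF:X\to E\times E_1$ is Fredholm. If moreover $z\in X_m$, then $D_zF:X_m\to Y_m$ is Fredholm of index zero.
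\end{proposition}

\begin{proof}
Put $q(t)=\delta_tz/t=\int_0^1z'(\cdot-\tau t)\dd\tau$. The map $z\mapsto q$ is linear and bounded from $X$ to $C([-\pi,\pi];E)$, and $q$ has no zero when $z$ is an embedding. So $Q=c_\alpha|q|^{-\alpha}$ depends analytically on $z$ in this algebra. Since $K_0(\delta_tz)=Q(t)|t|^{-\alpha}$, the definition of $E_1$ shows that the integral in \eqref{F1} is analytic with values in $E$. Next,
\[
\nabla\psi_1(x)=\int_\TT P(x,z(\eta))\im(\bar zz')(\eta)\,\dd\eta,\qquad P(x,y)=\int_0^1\nabla_xK_1(x,\tau y)\,\tau\,\dd\tau,
\]
and $P$ is real-analytic in $\DD\times\DD$. Hence $W$ is analytic with values in $E$, and $\|D_zW\,h\|_E\leqslant C\|h\|_{C^1}$. The map $F_2$ is polynomial.

Let $F(\Omega,z)=0$. We claim that
\begin{equation}\label{principal}
D_zF\,h=\big(\mathcal A\im(\overline{z'}h'),\ \re(\overline{z'}h')\big)+\text{a compact operator},
\end{equation}
where $\mathcal A=a$ if $\alpha<1$, and $\mathcal A=c_\alpha|z'|^{-\alpha}(1+\Lambda)$ if $\alpha\geqslant1$. For $F_2$ this is clear. Put $\|h\|_*=\|h\|_{C^1}$ if $\alpha<1$, and $\|h\|_*=\|h\|_\infty+\|h'\|_E$ if $\alpha\geqslant1$. Bounded subsets of $X$ are precompact for this norm. So an operator $T$ is compact if it is \emph{negligible}, meaning that $\|Th\|_E\leqslant\eps\|h\|_X+C_\eps\|h\|_*$ for every $\eps>0$.

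Let $\alpha\geqslant1$. All terms in the derivative of \eqref{F1} are $O(\|h\|_*)$, except $\im\big(\overline{z'}\int Q(t)\delta_th'|t|^{-\alpha}\dd t\big)$. Replacing $Q(t)$ by the constant $Q(0)=c_\alpha|z'|^{-\alpha}$ makes a negligible error, because $\|Q(t)-Q(0)\|_E\to0$ as $t\to0$. Moreover
\[
\Lambda(\overline{z'}h')-\overline{z'}\Lambda h'=\int\delta_t\overline{z'}\;h'(\cdot-t)|t|^{-\alpha}\dd t=O(\|h\|_*).
\]
This proves \eqref{principal} in this case.

Let $\alpha<1$. Then $F_1=\nabla\Psi(z)\cdot z'$ and $\nabla\Psi(z)\cdot h'=a\im(\overline{z'}h')$. It suffices to show that the derivative of \eqref{grad} is negligible. For the term containing $D_zQ$, use $\|D_zQ(t)h\|_E\leqslant C\min(\|h'\|_E,\|h\|_E/|t|)$. For the term $\int Q(t)h'(\cdot-t)|t|^{-\alpha}\dd t$, approximate $Q(t)|t|^{-\alpha}$ in $L^1((-\pi,\pi);E)$ by a smooth compactly supported function of $t$, and integrate by parts in $t$. This proves \eqref{principal}.

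The operator $\mathcal A:E_1\to E$ is invertible, and so is multiplication by $\overline{z'}$ in $E_1$. Both respect the symmetries. Finally $h\mapsto h'$ is Fredholm from $X$ to $E_1$. From $X_m$ to the subspace of $E_1$ with the symmetries of $z'$, it is bijective if $m\geqslant2$, and it has kernel and cokernel of dimension one if $m=1$.
\end{proof}

The next statement is a form of the parameter trick of Angenent \cite{An}.

\begin{proposition}\label{analytic}
If $(\Omega,z)\in\cO$ is a zero of $F$, then $z$ is real-analytic. Near this point and for each $k$, the map $(\Omega,z)\mapsto z^{(k)}$ on $F^{-1}(0)$ is the restriction of an analytic map with values in $X$.
\end{proposition}

\begin{proof}
Choose $N$ so that the projection $P_N$ onto the Fourier modes $|n|\leqslant N$ is injective on $\ker D_zF$. Then $(D_zF,P_N)$ is an injective Fredholm operator, so it has a bounded left inverse $T$. The map $(\Omega,z)\mapsto(\Omega,T(F(\Omega,z),P_Nz))$ is a local analytic diffeomorphism. Hence all nearby zeros satisfy $z=\Xi(\Omega,P_Nz)$, with $\Xi$ analytic. Translates of zeros are zeros, so
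\[
z(\cdot+\tau)=\Xi\big(\Omega,(P_Nz)(\cdot+\tau)\big)\qquad\text{for small }\tau .
\]
The right side is analytic in $(\Omega,P_Nz,\tau)$ with values in $X$. Both assertions follow.
\end{proof}

\section{Spectral study}\label{s:spec}

Let $z_0=be^{i\theta}$, so that $F_1(\Omega,z_0)=0$ and $F_2(z_0)=0$ for all $\Omega$. At $z_0$, \eqref{J} shows that $\cJ$ multiplies $\cos(n\theta)$, $n\geqslant1$, by
\[
\int K_0(b-be^{it})(\cos t-\cos nt)\,\dd t-\int K_1(b,be^{it})\cos nt\,\dd t-\frac{\partial_\rho\psi_1(b)}b-\Omega .
\]
Graf's addition formula and separation of variables give
\[
\tfrac1{2\pi}\int\bK_0(\mu|b-be^{it}|)\cos nt\,\dd t=(\bI_n\bK_n)(b\mu),\qquad\int h_\mu(\rho,\rho'e^{it})\cos nt\,\dd t=\bI_n(\mu\rho)\bI_n(\mu\rho')\frac{\bK_n(\mu)}{\bI_n(\mu)}.
\]
Using also \eqref{sub} and $\int_0^b\bI_0(\mu\rho)\rho\,\dd\rho=b\bI_1(b\mu)/\mu$, we obtain
\begin{equation}\label{symbol}
\cJ\cos(n\theta)=(\Omega^\alpha_{n,b}-\Omega)\cos(n\theta).
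\end{equation}

\begin{lemma}\label{mono}
The sequence $(\Omega^\alpha_{n,b})_{n\geqslant1}$ is strictly increasing. If $\alpha<1$, then $a>0$ at $p_0:=(\Omb,z_0)$. Thus $p_0\in\cO$ for every $\alpha$.
\end{lemma}

\begin{proof}
The part of the bracket in \eqref{Omega} which depends on the mode $n$ is $-g_n(\mu)$, where $g_n(\mu)=\int G_\mu(b,be^{it})\cos nt\,\dd t$. This is the value $f(b)$ of the finite energy solution of $-(\rho f')'+(n^2/\rho+\mu^2\rho)f=\delta_b$, $f(1)=0$, with $\delta_b$ the Dirac mass at $b$. Hence
\[
g_n(\mu)=\max_{f(1)=0}\Big\{2f(b)-\int_0^1\Big(f'^2+\big(\tfrac{n^2}{\rho^2}+\mu^2\big)f^2\Big)\rho\,\dd\rho\Big\},
\]
which is positive and strictly decreasing in $n$. If $\alpha<1$, then \eqref{a} and \eqref{symbol} give $a=\kappa_\alpha\int_0^\infty\mu^{\alpha-1}g_m\,\dd\mu>0$ at $p_0$.
\end{proof}

Write $h\in X_m$ as $h=(h_1+ih_2)e^{i\theta}$, with $h_1$ even and $h_2$ odd, both real and $\frac{2\pi}m$-periodic. By \eqref{var} and the density of trigonometric polynomials,
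\[
D_zF(\Omega,z_0)h=b\big(-\partial_\theta\cJ h_1,\ h_1+h_2'+(2\pi-1)\langle h_1\rangle\big).
\]
By \eqref{symbol} and Lemma \ref{mono}, the kernel at $p_0$ is spanned by
\[
h_*=b^{-1}\big(\cos m\theta-\tfrac im\sin m\theta\big)e^{i\theta}.
\]
The range has codimension one by Proposition \ref{fred}, and its first component is orthogonal to $\sin m\theta$. So it does not contain $\partial_\Omega D_zF\,h_*=(-m\sin m\theta,0)$.

These are the hypotheses of the analytic Crandall--Rabinowitz theorem \cite{CR}, \cite[Theorem 8.3.1]{BT}. Fix a closed complement $Z$ of $\RR h_*$ in $X_m$. The theorem states that the zeros of $F$ in $\RR\times X_m$ near $p_0$ are the points $(\Omega,z_0)$ and those of an analytic curve
\begin{equation}\label{local}
p(s)=\big(\Omega(s),\,z_0+sh_*+s\zeta(s)\big),\qquad\zeta(s)\in Z,\quad\zeta(0)=0,\quad p(0)=p_0 .
\end{equation}
By Proposition \ref{analytic} this curve is analytic in every $C^k$ norm, and
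\begin{equation}\label{expansion}
\tfrac12|z_s|^2=\tfrac12b^2+s\cos m\theta+O(s^2)\qquad\text{in }C^k .
\end{equation}
The derivative of $s^{-1}F(\Omega,z_0+sh_*+s\zeta)$ with respect to $(\Omega,\zeta)$ is invertible at $(s,\Omega,\zeta)=(0,\Omb,0)$, hence nearby. Let $\sigma$ denote the coordinate of $z-z_0$ along $h_*$. It follows that
\begin{equation}\label{chart}
(F,\sigma):\RR\times X_m\to Y_m\times\RR\ \text{ is a local diffeomorphism at $p(s)$ for small $s\neq0$.}
\end{equation}

\section{Nodal structure and a priori estimates}\label{s:nodal}

Let $\mathcal Z$ be the set of zeros of $F$ in $\cO\cap(\RR\times X_m)$. For $(\Omega,z)\in\mathcal Z$ put $u=-z\cdot z'$, which is odd and $\frac{2\pi}m$-periodic. Rotating $z$ does not change $\Psi(z)$, so \eqref{var} with $h=iz$ gives
\begin{equation}\label{Ju}
\cJ u=0 .
\end{equation}
Since $z$ is injective and symmetric, $z(\theta)$ lies on a symmetry axis only if $\theta\in\frac\pi m\mathbb Z$. So the arc $z((0,\pi/m))$ lies in one of the sectors $g\Sigma$, $g\in\cG_m$, and this sector is locally constant on $\mathcal Z$. We define
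\[
\cN=\big\{(\Omega,z)\in\mathcal Z:\ z((0,\tfrac\pi m))\subset\Sigma,\ u\geqslant0\text{ on }(0,\tfrac\pi m),\ u\not\equiv0\big\},\qquad\cN_0=\cN\cup\{p_0\}.
\]
By \eqref{expansion}, near $p_0$ the set $\cN_0$ is the half-curve $\{p(s):s\geqslant0\}$.

Let $(\Omega,z)\in\cN$, and let $w$ be smooth, odd and $\frac{2\pi}m$-periodic. If $\theta_0\in(0,\pi/m)$ and $w(\theta_0)=0$, then \eqref{J} and the symmetries give
\begin{equation}\label{touch}
\cJ w(\theta_0)=-\int_0^{\pi/m}K^\Sigma(z(\theta_0),z(\eta))\,w(\eta)\,\dd\eta .
\end{equation}

\begin{lemma}\label{hopf}
If $(\Omega,z)\in\cN$, then $u>0$ on $(0,\pi/m)$ and $u'(0)>0>u'(\pi/m)$. Consequently $\cN$ is open in $\mathcal Z$.
\end{lemma}

\begin{proof}
An interior zero of $u$ is excluded by \eqref{Ju}, \eqref{touch} and Lemma \ref{kernel}(ii). Suppose that $u'(0)=0$. Since $u$ is odd and smooth, $u=O(\theta^3)$ and $u'=O(\theta^2)$.

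For small $\theta>0$ let $I=(\theta/2,3\theta/2)$, and let $\tilde I$ be the union of the intervals $\pm I+\frac{2\pi}m\mathbb Z$ in $\TT$. Abbreviate $K_0=K_0(z(\theta)-z(\eta))$, and likewise $K_1$. Each of the quantities
\[
\int_IK_0\,(u(\theta)-u(\eta))\dd\eta,\quad u(\theta)\int_{\TT\setminus I}K_0\,\dd\eta,\quad\int_{\tilde I\setminus I}K_0u\,\dd\eta,\quad\int_{\tilde I}K_1u\,\dd\eta,\quad V(\theta)u(\theta)
\]
is $O(\theta^2)$, because $\alpha<2$. So $\cJ u(\theta)=0$ gives
\[
\int_{(0,\pi/m)\setminus I}K^\Sigma(z(\theta),z(\eta))u(\eta)\,\dd\eta=O(\theta^2).
\]
The point $z(0)$ belongs to the flat part of $\partial\Sigma$, and the curve is orthogonal to it there. Dividing by $\theta$ and using Fatou's lemma, we contradict Lemma \ref{kernel}(ii). The same argument applies at $\pi/m$. Openness follows, since $u$ depends continuously in $C^1$ on the point of $\mathcal Z$ by Proposition \ref{analytic}.
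\end{proof}

Let $(\Omega,z)\in\cN$, and let $\lev$ be the value of $\Psi$ on $\partial D$. Put $\rho^+=|z(0)|$, $\rho^-=|z(\pi/m)|$ and $A=\{\rho^-\leqslant|x|\leqslant\rho^+\}$. Each circle of radius $\rho\in(\rho^-,\rho^+)$ meets $\partial D\cap\Sigma$ exactly once, and $ix\cdot\nu=u/|z'|>0$ at that point. Hence
\[
D\cap\Sigma=\{\rho e^{i\varphi}:0<\rho<1,\ 0<\varphi<\Theta(\rho)\},
\]
where $0<\Theta<\pi/m$ on $(\rho^-,\rho^+)$ and $\Theta\in\{0,\pi/m\}$ elsewhere. Differentiating $\psi_D(e^{it}x)=\psi_{e^{-it}D}(x)$, we find for $x\in\Sigma\setminus\partial D$
\begin{equation}\label{angular}
\partial_\varphi\Psi(x)=-\int_\TT K(x,z(\eta))u(\eta)\dd\eta=-\int_{\rho^-}^{\rho^+}K^\Sigma\big(x,re^{i\Theta(r)}\big)\,r\,\dd r<0 .
\end{equation}
In particular
\begin{equation}\label{sign}
\Psi\geqslant\lev\ \text{ in }A\cap D,\qquad\Psi\leqslant\lev\ \text{ in }A\setminus D .
\end{equation}
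If $\rho^+-\rho^-$ is small, the constraint $|D|=\pi b^2$ forces $\{|x|<\rho^-\}\subset D$, and thus $\rho^-\leqslant b\leqslant\rho^+$.

\begin{lemma}\label{speed}
The angular velocity is bounded on $\cN$, and $\Omega\to\Omb$ whenever $\rho^+-\rho^-\to0$ in $\cN$.
\end{lemma}

\begin{proof}
Comparing $\Psi$ at $z(0)$ and $z(\pi/m)$ gives $|\Omega|\,((\rho^+)^2-(\rho^-)^2)\leqslant C$. So it suffices to prove the second assertion.

Apply \eqref{weak} with $\phi=\frac1m\chi(\rho)\sin m\varphi$, where $\chi\in C_c^\infty(0,1)$ equals $1$ near $b$, and write $H=H_{\nabla^\perp\phi}$. Let $B$ be the radial set $\{x:\Theta(|x|)>\frac\pi{2m}\}$. The function $f=\mathbf 1_D-\mathbf 1_B$ is supported in $A$, and
\[
\int_D\partial_\varphi\phi=I:=2\int\sin(m\Theta)\rho\,\dd\rho>0,\qquad\|f\|_{L^1}=2m\int\min(\Theta,\tfrac\pi m-\Theta)\rho\,\dd\rho\leqslant\tfrac\pi2I .
\]
The map $\phi\mapsto\int_BH(\cdot,y)\dd y$ is linear, commutes with rotations, and turns odd functions of $\varphi$ into even ones. Hence $\int_BH(x,y)\dd y=g_B(\rho)\cos m\varphi$, and in particular $\iint_{B\times B}H=0$. Since $|H|\leqslant C|x-y|^{-\alpha}$, the identity \eqref{weak} becomes
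\[
\Omega I=\int fg_B\cos m\varphi\,\dd x+\frac12\iint f(x)f(y)H=2\int g_B\sin(m\Theta)\rho\,\dd\rho+O(I^{2-\alpha/2}).
\]
As $\rho^+-\rho^-\to0$, we have $I\to0$ and $|B\triangle b\DD|\to0$. So $g_B$ converges uniformly to the continuous function $g_{b\DD}$, and $\Omega\to g_{b\DD}(b)$. Applying this to the curve \eqref{local} identifies the limit as $\Omb$.
\end{proof}

\begin{lemma}\label{perimeter}
The length of $\partial D$ in a given compact subset of $\Sigma$ is bounded uniformly on $\cN$.
\end{lemma}

\begin{proof}
Let $\xi\in C_c^\infty(\Sigma;\RR^2)$, extended to $\DD$ by $\xi(gx)=\det(g)\,g\xi(x)$ for $g\in\cG_m$. Then $w=\xi(z)\cdot(-iz')$ is odd and $\frac{2\pi}m$-periodic. By \eqref{var}, \eqref{flow} and Lemma \ref{speed}, $|\cJ w|\leqslant C_\xi$. Moreover
\[
\Big|\int_0^{\pi/m}w\,\dd\theta\Big|=\Big|\int_{D\cap\Sigma}\dv\xi\Big|\leqslant C_\xi .
\]
We claim that $\int_0^{\pi/m}|w|\leqslant C_\xi$. This is clear if $w\leqslant0$ on $(0,\pi/m)$. Otherwise $w/u$ attains a positive maximum $\lambda$ on this interval, at a point $\theta_0$ with $z(\theta_0)\in\operatorname{supp}\xi$. The function $\lambda u-w$ vanishes at $\theta_0$ and is at least $w_-=\max(-w,0)$ on $(0,\pi/m)$. By \eqref{Ju}, \eqref{touch} and Lemma \ref{kernel}(ii),
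\[
c_\xi\int_0^{\pi/m}w_-\leqslant\int_0^{\pi/m}K^\Sigma(z(\theta_0),z(\eta))(\lambda u-w)(\eta)\,\dd\eta=\cJ w(\theta_0)\leqslant C_\xi .
\]
This proves the claim, which reads $\int_{\partial D\cap\Sigma}|\xi\cdot\nu|\dd\sigma\leqslant C_\xi$. Take $\xi=(\chi,0)$ and $\xi=(0,\chi)$ with a cutoff function $\chi$.
\end{proof}

\section{Limiting V-states}\label{s:lim}

Let $(\Omega_n,z_n)$ be a sequence in $\cN$. By Lemmas \ref{speed} and \ref{perimeter} and compactness in $BV$, we may assume after extraction that
\[
\Omega_n\to\Omega_*,\qquad\lev_n\to\lev_*,\qquad\rho_n^\pm\to\rho_*^\pm,\qquad\mathbf 1_{D_n}\to\mathbf 1_{D_*}\ \text{ in $L^1$ and a.e.},
\]
and that $\partial D_n$ converges in the Hausdorff distance to a compact connected set $S$. By Lemma \ref{kernel}(iii), $\Psi_n\to\Psi_*=\psi_{D_*}+\frac{\Omega_*}2|x|^2$ uniformly, and in $C^{1,\beta}(\overline\DD)$ if $\alpha<1$. Thus $\Psi_*=\lev_*$ on $S$. The identity \eqref{weak} passes to the limit. So does \eqref{sign}, almost everywhere in the limit annulus $A_*$.

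For the moment $D_*$ is only measurable, and $\partial D_*$ means the support of $\nabla\mathbf 1_{D_*}$. We have $\partial D_*\subset S$. Since $|D_*|=\pi b^2$, the set $S$ is not contained in $\partial\DD$.

Suppose that $x_*\in\partial\DD$ is a limit of points $x_k\in S\cap\DD$. Then $\lev_*=\Omega_*/2$, and hence
\begin{equation}\label{wall}
\psi_{D_*}(x_k)=\tfrac12\Omega_*(1-|x_k|^2),\qquad\text{and}\qquad\nabla\Psi_*(x_*)=0\ \text{ if }\alpha<1 .
\end{equation}
Indeed $\Psi_*=\lev_*$ on $\partial\DD$, and Rolle's theorem applies on the segment from $x_k$ to $x_k/|x_k|$.

\subsection{Regular points of the limit}

\begin{lemma}\label{regular}
Assume that $\rho_*^-<\rho_*^+$, and let $x_*$ be a regular point of $\partial D_*$.
\begin{enumerate}[\rm(i)]
\item If $\alpha<1$, then $\nabla\Psi_*(x_*)\neq0$.
\item If $x_*\in\DD$, then $S$ and $\partial D_*$ coincide near $x_*$.
\item If $x_*\in\partial\DD$, then $x_*$ is not a limit of points of $S\cap\DD$.
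\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The case $\alpha<1$.} The curve $\partial D_*$ cuts a small neighbourhood $U$ of $x_*$ into an inner side and an outer side. The set $U\setminus A_*$ lies in a single component of $\mathbb C\setminus A_*$, on which $\mathbf 1_{D_*}$ is constant. So one of the two sides, say $U'$, is contained in $A_*$. If $x_*\in\partial\DD$, it is the inner side. Let $f=\Psi_*-\lev_*$ if $U'$ is the inner side, and $f=\lev_*-\Psi_*$ otherwise. By \eqref{sign}, $f\geqslant0$ in $U'$, and $f(x_*)=0$.

We claim that $-\Delta f(x)\to+\infty$ as $x\to x_*$ in $U'$. If $x_*\in\partial\DD$, this is Lemma \ref{kernel}(iii). If $x_*\in\DD$, recall that $\psi_\DD$ is smooth in $\DD$ and that $\Delta|x|^{-\alpha}=\alpha^2|x|^{-2-\alpha}$. Hence
\[
-\Delta f(x)=\alpha^2c_\alpha\int_{D'}|x-y|^{-2-\alpha}\dd y+O(1),
\]
where $D'=\DD\setminus D_*$ if $U'$ is the inner side, and $D'=D_*$ otherwise. The set $D'$ contains a sector with vertex $x_*$, so the claim follows from Fatou's lemma.

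After shrinking $U$, the function $f$ is therefore superharmonic and positive in $U'$. Fix $1<\lambda<1+\beta$. The set $U'\cup\{x_*\}$ contains a closed truncated sector with vertex $x_*$ and opening $\pi/\lambda$. Compare $f$ with a small multiple of the homogeneous harmonic function of degree $\lambda$ which vanishes on the sides of this sector. This gives $f(x)\geqslant c|x-x_*|^\lambda$ on the bisector. Since $f\in C^{1,\beta}$, we get (i). Then (ii) follows from the implicit function theorem, and (iii) from \eqref{wall}.

\smallskip
\emph{The case $\alpha\geqslant1$.} Let $x_*\in\DD$ and $e=\nu(x_*)$. Choose a small rectangle $U$ centred at $x_*$ in which $D_*$ is a subgraph with $e\cdot\nu\geqslant\frac12$. For $x\notin\partial D_*$ close to $x_*$,
\[
e\cdot\nabla\Psi_*(x)=-\int_{\partial D_*\cap U}K_0(x-y)\,e\cdot\nu\,\dd\sigma(y)+O(1).
\]
This tends to $-\infty$ as $x\to x_*$, because $\alpha\geqslant1$. So near $x_*$ the function $\Psi_*$ is strictly decreasing in the direction $e$, and it takes the value $\lev_*$ only on $\partial D_*$. This proves (ii).

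Let $x_*\in\partial\DD$ and $\psi^\mu=\int_{D_*}G_\mu(\cdot,y)\dd y\in C^1(\overline\DD)$. As $\mu\to\infty$, both $\mu(D_*-x_*)$ and $\mu(\DD-x_*)$ converge locally to the same half-plane. The functions $\mu^2\psi^\mu(x_*+x/\mu)$ take values in $[0,1]$. By $W^{2,p}$ estimates they converge in $C^1$, locally up to the boundary, to the bounded solution of $-\Delta f+f=1$ in this half-plane with zero boundary values. That solution is $1-e^{-d}$, where $d$ is the distance to the boundary. Hence $\mu|\nabla\psi^\mu(x_*)|\to1$. By Fatou's lemma,
\[
\liminf_{\DD\ni x\to x_*}\frac{\psi_{D_*}(x)}{1-|x|}\geqslant\kappa_\alpha\int_0^\infty\mu^{\alpha-1}|\nabla\psi^\mu(x_*)|\,\dd\mu=+\infty .
\]
In view of \eqref{wall}, this proves (iii).
\end{proof}

\subsection{Convergence to a $C^1$ curve}

\begin{lemma}\label{compact}
Assume that $S=\partial D_*$ is a $C^1$ Jordan curve in $\DD$ and, if $\alpha<1$, that $\nabla\Psi_*\neq0$ on $S$. Then a subsequence of $(\Omega_n,z_n)$ converges in $\RR\times X$ to a point of $\cN_0$.
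\end{lemma}

\begin{proof}
We take for $D_*$ the domain bounded by $S$. Every compact subset of $D_*$ lies in $D_n$ for large $n$, and every compact set disjoint from $\overline{D_*}$ is disjoint from $D_n$ for large $n$. We shall show that, along a subsequence, $z_n$ converges in $C^1$ to a constant speed parametrization $z$ of $S$, and that it is bounded in $C^{1,\beta}$ if $\alpha<1$ and in $C^2$ if $\alpha\geqslant1$.

This suffices. Indeed, the convergence then holds in $X$. If $\alpha<1$, the limit of $a_n>0$ does not vanish, since $\nabla\Psi_*\ne0$ on $S$. So $(\Omega_*,z)\in\mathcal Z$, the arc $z((0,\pi/m))$ lies in $\Sigma$, and $u\geqslant0$ on $(0,\pi/m)$. If $u\not\equiv0$, the limit is in $\cN$. If $u\equiv0$, it is $p_0$ by Lemma \ref{speed}.

If $\alpha<1$, apply the implicit function theorem. Near $S$, the level set $\{\Psi_n=\lev_n\}$ is a Jordan curve which is bounded in $C^{1,\beta}$ and converges to $S$ in $C^1$. It contains $\partial D_n$, so it equals $\partial D_n$, and we are done. From now on $\alpha\geqslant1$.

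\smallskip
\emph{Step 1: sliding.} Let $\xi\in C_c^\infty(\DD;\RR^2)$ satisfy $\xi\cdot\nu>0$ on $S$. We claim that $\xi\cdot\nu_n\geqslant0$ on $\partial D_n$ for large $n$. Let $\Phi_t$ be the flow of $\xi$ and
\[
t_n=\max\{t\in[0,1]:\overline{D_n}\not\subset\Phi_tD_n\}.
\]
For each $\eps>0$, the compact set $\bigcup_{\eps\leqslant t\leqslant1}\Phi_{-t}\overline{D_*}$ lies in $D_*$. Hence $t_n\to0$. If $t_n=0$, then $D_n\subset\Phi_tD_n$ for all $t\in(0,1]$, which gives the claim.

Suppose that $t_n>0$ along a subsequence. Then $D_n\subset\Phi_{t_n}D_n$, and there are points $x_n,x_n'\in\partial D_n$ with $x_n=\Phi_{t_n}x_n'$. We may assume that $x_n\to x_*\in S$. By \eqref{flow} and $\Psi_n(x_n)=\Psi_n(x_n')$,
\[
\int_{\Phi_{t_n}D_n\setminus D_n}K(x_n,y)\,\dd y=\psi_{D_n}(x_n')-\psi_{D_n}(x_n)+O(t_n)=O(t_n).
\]
On compact subsets of $\DD\times\DD$ we have $K(x,y)\geqslant c\,k_\eps(x-y)$, where $k_\eps(x)=(\eps^2+|x|^2)^{-\alpha/2}$ and $c$ does not depend on $\eps$. Therefore
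\begin{align*}
C&\geqslant\frac1{t_n}\int_{\Phi_{t_n}D_n\setminus D_n}k_\eps(x_n-y)\,\dd y=\frac1{t_n}\int_0^{t_n}\!\!\int_{\Phi_tD_n}\dv_y\big(k_\eps(x_n-y)\xi(y)\big)\dd y\,\dd t\\
&\longrightarrow\int_Sk_\eps(x_*-y)\,\xi\cdot\nu\,\dd\sigma(y)\qquad(n\to\infty).
\end{align*}
The last integral tends to $+\infty$ as $\eps\to0$, since $\alpha\geqslant1$. This contradiction proves the claim.

Given a small $\eps>0$, apply the claim to two fields $\xi^\pm$ with $|\xi^\pm-(\eps\pm i)\nu|<\eps/4$ on $S$. If $n$ is large and $x\in\partial D_n$ is close enough to $y\in S$, we get $\big((\eps\pm i)\nu(y)\big)\cdot\nu_n(x)\geqslant-\eps/2$. This implies $|\nu_n(x)-\nu(y)|\leqslant C\eps$.

Now take a small rectangle centred at $y\in S$. Each segment crossing it in the direction $\nu(y)$ starts in $D_n$, ends outside $D_n$, and crosses $\partial D_n$ only outwards, hence exactly once. So $\partial D_n$ is a graph in this rectangle, and these graphs converge in $C^1$ to that of $S$. Along a subsequence, $z_n$ therefore converges in $C^1$ to a parametrization of $S$.

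\smallskip
\emph{Step 2: curvature.} Drop the index $n$ and write $z'=\ell e^{i\vartheta}$. By Step 1, the constants $\ell$ are bounded above and below, the functions $\vartheta$ are equicontinuous, and $c|t|\leqslant|\delta_tz|\leqslant C|t|$ for $|t|\leqslant\pi$. The equation $F_1=0$ reads
\[
\ell^2\int K_0(\delta_tz)\sin(\delta_t\vartheta)\,\dd t=-W\cdot z' .
\]
Let $M=\|\vartheta'\|_\infty$. Differentiation in $\theta$ gives
\begin{equation}\label{curv}
\int K_0(\delta_tz)\cos(\delta_t\vartheta)\,\delta_t\vartheta'\,\dd t+\int\nabla K_0(\delta_tz)\cdot\delta_tz'\,\sin(\delta_t\vartheta)\,\dd t=O(1+M).
\end{equation}
Given $\lambda\in(0,1)$, choose $r\in(0,1)$, independent of $n$, such that $|\delta_t\vartheta|\leqslant\lambda$ for $|t|\leqslant r$. We may assume that $Mr\geqslant4\lambda$. Evaluate \eqref{curv} at a point where $\vartheta'=M$; the case $\vartheta'=-M$ is symmetric. By Lemma \ref{lower}, the first integral is at least $cL-C_rM$, where
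\[
L=M\int_{2\lambda/M}^rt^{-\alpha}\dd t\geqslant c\lambda^{1-\alpha}M^\alpha .
\]
The second integral is bounded in absolute value by
\[
C\int_0^r\min(Mt,\lambda)^2t^{-1-\alpha}\dd t+C_r\leqslant C\lambda^{2-\alpha}M^\alpha+C_r\leqslant C\lambda L+C_r .
\]
Here $c$ and $C$ do not depend on $\lambda$, $r$ or $n$. Fixing $\lambda$ small, we obtain $L\leqslant C_r(1+M)$. Since $L/M\to\infty$ as $M\to\infty$, the quantity $M$ is bounded. Thus $z_n$ is bounded in $C^2$.
\end{proof}

\subsection{The alternative}

\begin{proposition}\label{alt}
Suppose that no subsequence of $(\Omega_n,z_n)$ converges in $\cN_0$. Then $D_*$ agrees almost everywhere with a non-radial V-state, and every component of $\partial D_*$ contains a singular point. If $\alpha<1$, the singular points are the zeros of $\nabla\Psi_*$ on $\partial D_*$, and they lie on the symmetry axes or on $\partial\DD$.
\end{proposition}

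\begin{proof}
If $\rho_*^-=\rho_*^+$, then $D_*=b\DD$, $S=\partial D_*$, and $\Omega_*=\Omb$ by Lemma \ref{speed}. By Lemma \ref{mono}, Lemma \ref{compact} applies, contrary to the assumption. So $\rho_*^-<\rho_*^+$.

Suppose that a component $S'$ of $\partial D_*$ has only regular points. Then $S'$ is a $C^1$ Jordan curve. By Lemma \ref{regular}(ii) and (iii), $S'$ is open and closed in $S$, so $S'=S=\partial D_*$. By (iii) again, $S\cap\partial\DD$ is open and closed in $S$, so it is empty. Together with (i), this gives the hypotheses of Lemma \ref{compact}, a contradiction. Hence each component contains a singular point.

Suppose that $D_*$ is radial. By Lemma \ref{perimeter}, $\mathbf 1_{D_*}$ is a function of $\rho$ with locally bounded variation in $(0,1)$. It is not constant, since $0<|D_*|<\pi$. Any of its jumps gives a circle which is a component of $\partial D_*$ made of regular points. This is impossible, so $D_*$ is not radial.

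The functions $\Theta_n$ converge in $L^1(\rho\,\dd\rho)$, and their limit lies in $(0,\pi/m)$ on a set of positive measure. So there is a compact subset of $\Sigma$ which contains $re^{i\Theta_n(r)}$ for a set of radii $r$ of measure at least $c$, for all large $n$. By \eqref{angular} and Lemma \ref{kernel}(ii), on each compact subset of $\Sigma$ we have $\partial_\varphi\Psi_n\leqslant-c'<0$ off $\partial D_n$, uniformly in $n$. Thus $\Psi_*$ is strictly decreasing in $\varphi$ in $\Sigma$, and $S$ has measure zero.

It follows that $D_*$ agrees almost everywhere with an open set whose topological boundary is $\partial D_*\subset S$, namely the set of points near which $\mathbf 1_{D_*}=1$ almost everywhere. This open set is a V-state.

Let $\alpha<1$. The preceding bound gives $\partial_\varphi\Psi_*<0$ in $\Sigma$. So the zeros of $\nabla\Psi_*$ lie on the axes or on $\partial\DD$. Those on $\partial D_*$ are singular by Lemma \ref{regular}(i). Conversely, let $x\in\partial D_*$ and $\nabla\Psi_*(x)\neq0$. Near $x$, the set $\partial D_*$ is contained in a $C^1$ arc. This arc is $\{\Psi_*=\lev_*\}$ if $x\in\DD$, and it is $\partial\DD$ otherwise, by \eqref{wall}. The function $\mathbf 1_{D_*}$ is constant on each side of the arc, and the two values differ. So $x$ is regular.
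\end{proof}

\section{Global continuation}\label{s:glob}

We use the parity argument behind Rabinowitz's global theorem \cite{Ra}. As in \cite{BT}, analyticity then allows us to find a curve inside a continuum.

Fix a small $\eps>0$. Let $p_1=p(\eps)$ and $\cN_1=\cN_0\setminus p([0,\eps))$. By Section \ref{s:spec}, $\cN_1$ is closed in $\cN_0$, and near $p_1$ it is the half-curve $\{p(s):s\geqslant\eps\}$. By Lemma \ref{hopf}, $\cN_1\setminus\{p_1\}$ is open in $\mathcal Z$.

By Proposition \ref{fred} and the Lyapunov--Schmidt reduction, $\mathcal Z$ is locally homeomorphic to a real-analytic subset of a Euclidean space. Such sets are locally compact and can be triangulated \cite{Lo}. Hence $\cN_1$ is locally compact and locally path-connected. Let $\cC$ be the component of $p_1$ in $\cN_1$. It is open and closed in $\cN_1$.

\begin{lemma}\label{ray}
There is a continuous path $[\eps,\infty)\to\cC$ which starts at $p_1$ and eventually leaves every compact subset of $\cC$.
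\end{lemma}

\begin{proof}
We first show that $\cC$ is not compact. Suppose that it is. The full derivative $DF:\RR\times X_m\to Y_m$ is Fredholm of index one on $\cC$. So there is a subspace $Y_0\subset Y_m$ of finite dimension $d\geqslant1$ with $Y_0+\operatorname{Ran}DF=Y_m$ on $\cC$. Near $\cC$, the set $F^{-1}(Y_0)$ is then a smooth manifold of dimension $d+1$. By \eqref{chart}, $(F,\sigma)$ are coordinates on it near $p_1$.

Since $\cC\setminus\{p_1\}$ is open in $\mathcal Z$, we can shrink this manifold and cut it along $\{\sigma=\eps\}$ near $p_1$. We obtain a manifold with boundary $\mathcal M$ such that $F^{-1}(0)\cap\mathcal M=\cC$ and $F$ maps $\partial\mathcal M$ diffeomorphically onto a neighbourhood of $0$ in $Y_0$. Let $\mathcal B$ be a compact neighbourhood of $\cC$ in $\mathcal M$. For small $y\in Y_0$, the set $F^{-1}(y)\cap\mathcal B$ lies in the interior of $\mathcal B$ relative to $\mathcal M$. By Sard's theorem we may take for $y$ a regular value. This set is then a compact one-dimensional manifold with exactly one boundary point, which is impossible.

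Now exhaust $\cC$ by nonempty compact sets $\cC_j\subset\operatorname{int}\cC_{j+1}$. The components of $\cC\setminus\cC_j$ are open and path-connected. Each one which is not contained in $\cC_{j+1}$ meets the compact set $\partial\cC_{j+1}$, so there are finitely many of these. Since $\cC$ is not compact, we can choose inductively components $U_j$ of $\cC\setminus\cC_j$ which are not relatively compact and satisfy $U_{j+1}\subset U_j$. Pick $q_j\in U_j$. Join $p_1$ to $q_1$ in $\cC$, and $q_j$ to $q_{j+1}$ in $U_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Follow the curve \eqref{local} for $0\leqslant s\leqslant\eps$, and then the path of Lemma \ref{ray}. Proposition \ref{analytic} gives the analyticity of $z_s$ and the continuity in $C^k$. Statement (i) follows from \eqref{local} and \eqref{expansion}. For $s>0$ the curve lies in $\cN$, so (ii) and (iii) are Lemmas \ref{hopf} and \ref{speed}.

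Let $s_n\to\infty$. Since $\cC$ is closed in $\cN_0$, no subsequence of $(\Omega(s_n),z_{s_n})$ converges in $\cN_0$. Proposition \ref{alt} then gives (iv) and the description of the singular points in (v).

Finally, let $\alpha<1$. Along the subsequence, $\nabla\Psi_{s_n}\to\nabla\Psi_*$ uniformly, and $\nabla\Psi_*$ vanishes at a point of the Hausdorff limit of $\partial D_{s_n}$. Hence $\min_{\partial D_{s_n}}|\nabla\Psi_{s_n}|\to0$. The sequence $s_n$ was arbitrary, so this holds as $s\to\infty$.
\end{proof}

\end{document}
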